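\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openprob}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand\bmat[1]{\begin{bmatrix} #1 \end{bmatrix}}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\col{col}
\DeclareMathOperator\lcm{lcm}
\newcommand\ints{{\mathbb Z}}
\newcommand\rats{{\mathbb Q}}
\newcommand\re{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\Ze{{\mathbf e}}
\newcommand\Zx{{\mathbf x}}
\newcommand\ones{{\mathbf 1}}
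\newcommand\inprod[2]{\langle#1,#2\rangle}
\newcommand\Nhat{\widehat{N}}
\newcommand\Chat{\widehat{C}}

\title{The times of perfect state transfer \\ in quantum walks on orientable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertex-face walk is a discrete-time quantum walk on a graph embedded in an orientable surface. Guo and Schmeits [\emph{Algebraic Combin.} 7(3):713--747, 2024] developed the theory of perfect state transfer in this walk for vertices of equal degree, and gave a factorial bound on its time when every vertex takes part. We determine, for every $n$, the exact set of times at which perfect state transfer can first occur in a map with $n$ vertices. The largest is half the maximum order of a torsion element of $GL_{2n-2}(\ints)$, which is $\exp((1+o(1))\sqrt{2n\log n})$. We show that the equal-degree hypothesis is automatic in loopless maps and cannot be dropped in general. We prove that perfect state transfer first occurs at time $\tau$ in some embedding of a simple graph if and only if $\tau\neq2$, and that an orientably-regular map admits perfect state transfer if and only if it has two vertices.

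\vspace{5pt}
\noindent\textit{Keywords: quantum walk, perfect state transfer, graph embeddings, graph eigenvalues}

\noindent\textit{Mathematics Subject Classifications 2020: 05C50, 05C10, 81P45}
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum walk has \textsl{perfect state transfer} (PST) when it carries a state located at one vertex entirely to another vertex. In this paper, we ask how long this can take, and in which graphs it can happen, for a walk defined by an embedding of a graph in a surface. Our tools come from topological graph theory, the theory of nonnegative matrices and the arithmetic of roots of unity.

The walk is the \textsl{vertex-face walk} of Zhan \cite{Zha2021}. As in the walks of Szegedy \cite{Sze2004}, one step is a product of two reflections,
\[
U=(2P-I)(2Q-I).
\]
Here $U$ acts on functions on the arcs, $Q$ averages over the arcs leaving a vertex, and $P$ averages over the arcs of a face. Formal definitions are given in Section \ref{sec:prelim}.

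State transfer in this model was first studied by Guo and Schmeits \cite{GuoSch2024}. They showed that a projection of $U^t$ satisfies the Chebyshev recurrence; for the Grover walk this was found by Kubota and Segawa \cite{KubSeg2022}. They deduced that PST between vertices of equal degree is symmetric, forces periodicity and strong cospectrality, and pairs a vertex with at most one other \cite[Theorem 4.5]{GuoSch2024}. For a map with $n$ vertices and $f$ faces whose whole vertex set splits into pairs with PST, they bounded the first time of transfer by
\begin{equation}\label{eq:old}
\tau\le\tfrac12\bigl(8\min\{n,f\}^2\bigr)!
\end{equation}
and asked for a bound in general \cite[Corollary 5.7, Open Problem 9.1]{GuoSch2024}. They also asked whether transfer is possible between vertices of different degrees. They knew of no simple graph with PST except $K_2$, and their search of the orientably-regular maps with at most $1000$ edges found PST only in maps with two vertices. In a sequel \cite{GuoSch2025}, they characterised PST and periodicity, including their times, in terms of the spectral decomposition of a given walk, and settled the case of toroidal grids. This leaves the question of which spectral data come from maps. For the Grover walk, PST has been classified in several families of graphs; see \cite{KubYos2024,BhaBha2026a,BhaBha2026b}.

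Our main result is Theorem \ref{thm:times}. For a positive integer $s$, let
\[
\psi(s)=\sum_q\varphi(q),
\]
where $\varphi$ is Euler's function and $q$ runs over the prime powers in the factorisation of $s$, omitting $q=2$. For $\tau\ge2$, we show that PST first occurs at time $\tau$ in some map with $n$ vertices if and only if
\[
n\ \ge\ \tfrac12\psi(2\tau)+
\begin{cases}
2&\text{if $\tau$ is a prime power and $\tau\ge4$;}\\
1&\text{otherwise.}
\end{cases}
\]
Necessity follows quickly from the known spectral conditions, and most of the work lies in constructing the maps. In Corollary \ref{cor:max}, we replace \eqref{eq:old} by a bound that needs only one pair of vertices and is attained for every value of $\min\{n,f\}\ge2$. We then answer the other three questions. Theorem \ref{thm:degrees} shows that the degrees are always equal in a loopless map, while Proposition \ref{prop:loops} shows that with loops every conclusion of \cite[Theorem 4.5]{GuoSch2024} can fail. By Theorem \ref{thm:simple}, simple graphs realise every time except $2$, and their times can be as large as $\exp(c\sqrt{n\log n})$. Theorem \ref{thm:regular} classifies PST in all orientably-regular maps.

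Section \ref{sec:prelim} fixes notation and reduces the walk to a rational matrix. In Section \ref{sec:realise}, we show that every such matrix comes from a map. Section \ref{sec:degrees} concerns vertices of different degrees, and Section \ref{sec:times} contains the proof of the main theorem. We treat simple graphs in Section \ref{sec:simple} and orientably-regular maps in Section \ref{sec:regular}. Some problems that we have not solved are collected in Section \ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

We begin with maps and the walk, and then record the spectral facts that we need. For background on embeddings, see \cite{GroTuc1987}.

A \textsl{map} is a $2$-cell embedding of a connected graph, possibly with loops and parallel edges, in a closed orientable surface. Equivalently, it is a finite set $\cA$ of \textsl{arcs} with a permutation $\rho$ and a fixed-point-free involution $\iota$ that generate a transitive group. The vertices, edges and faces are the cycles of $\rho$, $\iota$ and $\rho\iota$. We write $V$ and $F$ for the sets of vertices and faces, $v(a)$ for the tail of an arc $a$, and $f(a)$ for its face. We also regard $a$ as a \textsl{corner} of $f(a)$ at $v(a)$. The \textsl{vertex-face incidence matrix} $C$ has as its $(v,f)$-entry the number of corners of $f$ at $v$.

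Let $N$ and $M$ be the arc-vertex and arc-face incidence matrices, so that $C=N^TM$, and let $\Nhat$ be $N$ with its columns normalised. The transition matrix of the \textsl{vertex-face walk} is $U=(2P-I)(2Q-I)$, where $P$ and $Q$ are the orthogonal projections onto $\col(M)$ and $\col(N)$. For distinct vertices $u,v$, there is \textsl{$uv$-PST at time $\tau>0$} if
\begin{equation}\label{eq:pst}
U^\tau\Nhat\Ze_u=\Nhat\Ze_v.
\end{equation}
If \eqref{eq:pst} holds with $u=v$, the map is \textsl{periodic at $u$} at time $\tau$, and the least such $\tau$ is the \textsl{period} of $u$. This is the working definition of \cite{GuoSch2024}; we return to their wider definition in Section \ref{sec:degrees}.

It is useful to let $C$ be more general. A \textsl{weight matrix} is a nonzero nonnegative rational matrix $C$ whose nonzero entries form a connected bipartite graph on the rows and columns. We write $d(\cdot)$ for a row or column sum, and $D$ and $\Delta$ for the diagonal matrices of row sums and column sums. Put
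\[
\Chat=D^{-1/2}C\Delta^{-1/2},\qquad K=D^{-1}C\Delta^{-1}C^T,\qquad Z_t=T_t(2K-I),
\]
where $T_t$ is the Chebyshev polynomial with $T_t(\cos\theta)=\cos t\theta$. The matrix $K$ is rational, stochastic and irreducible. It equals $D^{-1/2}\Chat\Chat^TD^{1/2}$, so it is self-adjoint for the inner product defined by $D$. Its eigenvalues lie in $[0,1]$, and its $1$-eigenspace consists of the constant vectors.

\begin{theorem}[{\cite[Theorem 4.1]{GuoSch2024}}]\label{thm:cheb}
For every map and all $t\ge0$, we have $\Nhat^TU^t\Nhat=T_t(2\Chat\Chat^T-I)$.
\end{theorem}

Both sides of \eqref{eq:pst} are unit vectors, so \eqref{eq:pst} is equivalent to $\Nhat^TU^\tau\Nhat\Ze_u=\Ze_v$, that is, to $Z_\tau\Ze_u=\sqrt{d(u)/d(v)}\,\Ze_v$. Since $\ones^TDZ_\tau=\ones^TD$, an equation $Z_\tau\Ze_u=c\,\Ze_v$ forces $c=d(u)/d(v)$. Hence \eqref{eq:pst} is equivalent to
\begin{equation}\label{eq:pstZ}
Z_\tau\Ze_u=\Ze_v,
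\end{equation}
and it implies $d(u)=d(v)$. We use \eqref{eq:pstZ} to define PST and periodicity for all weight matrices.

The \textsl{support} of a row $u$ is the set of eigenvalues of $K$ in whose eigenspace $\Ze_u$ has a nonzero component. For $m\ge1$, let
\[
\Theta_m=\{\cos^2(\pi j/m): 0\le j\le m/2,\ \gcd(j,m)=1\}.
\]
These sets are disjoint, and each is a full set of algebraic conjugates. We have $\Theta_1=\{1\}$, $\Theta_2=\{0\}$ and $|\Theta_m|=\varphi(m)/2$ for $m\ge3$. If $\lambda=\cos^2(\pi j/m)$, then $4\lambda$ is an algebraic integer and
\begin{equation}\label{eq:Tt}
T_t(2\lambda-1)=\cos(2\pi jt/m).
\end{equation}
The next lemma is a form of the known spectral conditions \cite{GuoSch2025,KubYos2024}.

\begin{lemma}\label{lem:support}
Let $u,v$ be distinct rows of a weight matrix.
\begin{enumerate}[(i)]
\item If $u$ has period $s$, then its support is $\bigcup_{m\in S}\Theta_m$ for a set $S$ with $1\in S$ and $\lcm S=s$.
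\item If there is $uv$-PST at time $\tau$, then the period of $u$ divides $2\tau$. It equals $2\tau$ if and only if $\tau$ is the first time of $uv$-PST.
\end{enumerate}
\end{lemma}

\begin{proof}
The support is the set of roots of the minimal polynomial of $K$ on $\Ze_u$, which is rational, and it contains $1$. We have $Z_t\Ze_u=\Ze_u$ exactly when $T_t(2\lambda-1)=1$ on the support. With \eqref{eq:Tt}, this gives (i).

In (ii), the vectors $\Ze_u$ and $Z_\tau\Ze_u$ have the same norm, so $T_\tau(2\lambda-1)=\pm1$ on the support. Thus $u$ has a period $s$, which divides $2\tau$ but not $\tau$. If $s\ne2\tau$, then $s<\tau$, and \eqref{eq:Tt} gives $Z_{\tau-s}\Ze_u=\Ze_v$. If $s=2\tau$, then $2\tau$ divides $2t$ for every time $t$ of $uv$-PST.
\end{proof}

A weight matrix $C'$ is a \textsl{quotient} of $C$ if the rows and the columns of $C$ can be partitioned into classes, with characteristic matrices $\Pi_V$ and $\Pi_F$, so that
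\[
D^{-1}C\,\Pi_F=\Pi_V(D')^{-1}C'\qquad\text{and}\qquad \Delta^{-1}C^T\Pi_V=\Pi_F(\Delta')^{-1}(C')^T.
\]
In words, every row and every column of $C$ spreads its weight over the classes in the proportions prescribed by $C'$. For example, this holds if $C$ arises from $C'$ by scaling, or by splitting rows or columns into proportional parts. A quotient of a quotient is again a quotient.

\begin{lemma}\label{lem:quotient}
Let $C'$ be a weight matrix.
\begin{enumerate}[(i)]
\item If $C'$ is a quotient of $C$ in which $\{u\}$ and $\{v\}$ are classes, possibly equal, then \eqref{eq:pstZ} holds for $C$ if and only if it holds for $C'$.
\item If a row of $C'$ has odd period $\tau$, and we split it into two equal rows $u$ and $v$, then $uv$-PST first occurs at time $\tau$ in the new matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K\Pi_V=\Pi_VK'$, so $Z_t\Pi_V=\Pi_VZ_t'$. This gives (i). In (ii), it shows that $Z_t$ fixes $\Ze_u+\Ze_v$ if and only if $\tau$ divides $t$. Also $K(\Ze_u-\Ze_v)=0$, so $Z_t$ multiplies $\Ze_u-\Ze_v$ by $(-1)^t$.
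\end{proof}

\section{Maps with a prescribed walk}\label{sec:realise}

In this section, we show that topology places no restriction on the matrix $K$. We first build a map in which every row and every column of a given matrix appears twice.

Let $C$ be an integer weight matrix. For each row $x$, take two vertices $x^+,x^-$ joined by $d(x)$ parallel edges, embedded in a sphere. This gives $d(x)$ faces of length two; give the label $f$ to $C(x,f)$ of them. For each column $f$, arrange the digons with label $f$ in a cyclic order. Add an edge, called a \textsl{connector} of $f$, from the corner at the minus vertex of each digon to the corner at the plus vertex of the next. The resulting rotation system is connected, and we call its map $X(C)$.

\begin{lemma}\label{lem:double}
The map $X(C)$ has two faces $f^+,f^-$ for each column $f$ of $C$. Each of them has $C(x,f)$ corners at $x^+$ and $C(x,f)$ corners at $x^-$. Every connector of $f$ has $f^+$ on one side and $f^-$ on the other.
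\end{lemma}

\begin{proof}
Let $k=d(f)$. The $i$th digon with label $f$ consists of an arc $a_i$ from its plus vertex to its minus vertex and an arc $b_i$ back. Let $c_i$ be the arc along the connector from the $i$th digon to the next. After the connectors are added, these arcs and the arcs $\iota c_i$ form the two facial walks
\[
(a_1,c_1,a_2,c_2,\dots,a_k,c_k)\qquad\text{and}\qquad(\iota c_k,b_k,\iota c_{k-1},b_{k-1},\dots,\iota c_1,b_1).\qedhere
\]
\end{proof}

Suppose that two arcs $a,b$ of a map have different tails and lie in different faces. If we multiply $\rho$ on the left by the transposition $(a\ b)$, then $\rho\iota$ is multiplied by the same transposition. So the two vertices become one vertex, the two faces become one face, and all other vertices and faces are unchanged. We call this \textsl{merging} at $a$ and $b$.

\begin{theorem}\label{thm:realise}
For every weight matrix with $n$ rows, there is a map with $n$ vertices whose vertex-face incidence matrix arises from it by scaling and by splitting columns into proportional parts. In particular, the two have the same matrix $K$.
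\end{theorem}

\begin{proof}
Split every column into $n$ equal parts and clear denominators. In the resulting matrix $C$, we can choose distinct columns $f_x$, one for each row $x$, with $C(x,f_x)>0$. In $X(C)$, merge for each $x$ at a corner of $f_x^+$ at $x^+$ and a corner of $f_x^-$ at $x^-$. The new map has one vertex for each row. Each column $c$ of $C$ gives either one face with column $4c$ or two faces with column $2c$.
\end{proof}

\section{Vertices of different degrees}\label{sec:degrees}

The initial definition of perfect state transfer in \cite{GuoSch2024} asks only that $U^\tau\Nhat\Ze_u$ vanish on all arcs whose tail is not $v$. We call this \textsl{wide-sense transfer} from $u$ to $v$. It agrees with \eqref{eq:pst} when $d(u)=d(v)$ \cite[Lemma 4.4]{GuoSch2024}, and the subsequent theory in that paper assumes this equality. We now show that the two notions can differ only if there is a loop at $v$.

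\begin{theorem}\label{thm:degrees}
Suppose that there is wide-sense transfer from $u$ to $v$ at time $\tau$, and that there is no loop at $v$. Then $d(u)=d(v)$ and there is $uv$-PST at time $\tau$.
\end{theorem}

\begin{proof}
Let $\Zx=U^\tau\Nhat\Ze_u$. Both reflections preserve $\col(N)+\col(M)$, so $\Zx(a)=g(v(a))+h(f(a))$ for some real functions $g$ on $V$ and $h$ on $F$. Let $a$ be an arc with tail $v$. The arcs $\iota a$ and $\rho\iota a$ have a common tail different from $v$, so $\Zx$ vanishes on both. They lie in the faces $f(\rho a)$ and $f(a)$, and hence $h(f(\rho a))=h(f(a))$. It follows that $\Zx$ is constant on the arcs leaving $v$, so $\Zx=\pm\Nhat\Ze_v$. As $U^T\ones=\ones$, taking inner products with $\ones$ gives $\sqrt{d(u)}=\pm\sqrt{d(v)}$.
\end{proof}

Thus \cite[Theorem 4.5]{GuoSch2024} holds for loopless maps with no assumption on the degrees. With loops, all four of its conclusions can fail.

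\begin{proposition}\label{prop:loops}
For every $k\ge2$, there is a map with vertices $x_0,\dots,x_k$ that has wide-sense transfer from $x_0$ to $x_t$ at time $t$ for all $1\le t\le k$. The map is not periodic at $x_0$. For $t\geq 1$, there is never wide-sense transfer from $x_t$ to $x_0$, and these two vertices are not strongly cospectral with respect to $\Nhat^TU\Nhat$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:realise} to the matrix with columns $f_0,\dots,f_k$ whose nonzero entries are
\[
C(x_i,f_i)=C(x_{i+1},f_i)=1\quad(0\le i<k),\qquad C(x_k,f_k)=2.
\]
Let $\alpha_i$ and $\beta_i$ be the characteristic vectors of the arcs with tail $x_i$ in the faces arising from $f_i$ and from $f_{i-1}$, respectively. Then $N\Ze_{x_0}=\alpha_0$. We have $(2P-I)\alpha_i=\beta_{i+1}$ for $0\le i<k$, and $(2Q-I)\beta_i=\alpha_i$ for $0<i<k$. So $U^tN\Ze_{x_0}=\beta_t$ for $1\le t\le k$.

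Since $K$ is tridiagonal and irreducible, all its eigenvalues lie in the support of $x_0$. If the map were periodic at $x_0$, then $4\tr K$ would be an algebraic integer by Lemma \ref{lem:support}. However, $\tr K=k/2+5/6$.

By $U^T\ones=\ones$ and the Cauchy--Schwarz inequality, wide-sense transfer from $u$ to $v$ implies $d(u)\le d(v)$, whereas $d(x_t)>d(x_0)$. Finally, strongly cospectral vertices have entries of equal absolute value in every eigenvector, and this fails for the eigenvector $(\sqrt{d(x)})_x$.
\end{proof}

\section{Times of perfect state transfer}\label{sec:times}

By Theorem \ref{thm:realise}, constructing a map with a given time of PST is an inverse eigenvalue problem for nonnegative rational matrices. In this section, we solve it first with positive real matrices, and then move to a nearby rational solution. Our starting point is a classical construction; see Perfect and Mirsky \cite{PerMir1965} and Soules \cite{Sou1983}.

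\begin{lemma}\label{lem:soules}
If $1=s_1>s_2\ge\dots\ge s_k>0$, then some positive symmetric stochastic $k\times k$ matrix has eigenvalues $s_1,\dots,s_k$.
\end{lemma}

\begin{proof}
Take a chain of partitions of $\{1,\dots,k\}$ in which the $i$th partition has $i$ parts. Let $E_i$ be the orthogonal projection onto the vectors that are constant on these parts. With $s_{k+1}=0$, the matrix $\sum_i(s_i-s_{i+1})E_i$ is as required.
\end{proof}

\begin{lemma}\label{lem:real}
Let $k\ge1$, and let $\sigma,\omega,s_2,\dots,s_k\in(0,1)$ satisfy $\omega s_i<\sigma$ for all $i$. Then there is a positive real square matrix $Y$ of order $k+2$, with singular values $1,\sigma,\omega,s_2,\dots,s_k$, such that $\Ze_1-\Ze_2$ is an eigenvector of $YY^T$ for $\omega^2$, and $\Ze_1+\Ze_2$ is a sum of eigenvectors for $1$ and $\sigma^2$.
\end{lemma}

\begin{proof}
Choose $\xi$ with $\max\{\sigma,\omega\}<\xi<1$ and $\xi s_i<\sigma$ for all $i$. Then $s_i<\sigma/\xi<1$ and $\xi+\sigma/\xi<1+\sigma$. Taking $\eta$ slightly larger than $\sigma/\xi$, we have
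\[
\eta>s_i,\qquad \xi\eta>\sigma,\qquad \xi+\eta<1+\sigma.
\]
Hence there are $\beta,\gamma>0$ with $\beta\gamma=\xi\eta-\sigma$ and $(\beta-\gamma)^2=(1+\sigma)^2-(\xi+\eta)^2$. The matrix $Y_0=\left[\begin{smallmatrix}\xi&\beta\\ \gamma&\eta\end{smallmatrix}\right]$ has determinant $\sigma$, and the squares of its entries sum to $1+\sigma^2$. So its singular values are $1$ and $\sigma$.

Use Lemma \ref{lem:soules} to choose $A_1$ with eigenvalues $1,\omega/\xi$ and $A_2$ with eigenvalues $1,s_2/\eta,\dots,s_k/\eta$. With $J$ the $2\times k$ all-ones matrix, put
\[
Y=\bmat{\xi A_1&\beta J/\sqrt{2k}\\ \gamma J^T/\sqrt{2k}&\eta A_2}.
\]
On the vectors that are constant on both blocks, $Y$ acts as $Y_0$ in an orthonormal basis. On their orthogonal complement, it acts as $\xi A_1\oplus\eta A_2$. The claims follow.
\end{proof}

The next lemma passes from real to rational matrices. It keeps the spectrum and the transfer exactly, and it brings every eigenvalue into the support of $u$.

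\begin{lemma}\label{lem:rational}
Let $S$ be a finite set of integers, each at least $3$. Put $\Theta=\{1\}\cup\bigcup_{m\in S}\Theta_m$ and $n=|\Theta|$. Let $Y$ be a positive real $n\times n$ matrix such that $YY^T$ has spectrum $\Theta$, and let $u$ be a row.
\begin{enumerate}[(i)]
\item There is an $n\times n$ weight matrix in which $u$ has support $\Theta$.
\item If every $m\in S$ divides $2\tau$, and $T_\tau(2YY^T-I)\Ze_u=\Ze_v$ for some $v\ne u$, then this weight matrix can be chosen to have $uv$-PST at time $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\re^\Theta$ with its standard inner product. Let $\Lambda$ be the operator that multiplies coordinate $\lambda$ by $\lambda$, and let $w$ be the standard basis vector for $\lambda=1$. Take a singular value decomposition $Y=\sum_\lambda\sqrt\lambda\,p_\lambda q_\lambda^T$. By the Perron--Frobenius theorem, we may take $p_1$ and $q_1$ positive. For each row $x$ and column $f$, define
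\[
b_x=(p_\lambda(x))_\lambda,\qquad c_f=(q_\lambda(f)/\sqrt\lambda)_\lambda.
\]
Since $\inprod{b_x}{\Lambda c_f}=Y(x,f)$, these vectors have the following properties:
\begin{enumerate}[(a)]
\item the $b_x$ form an orthogonal basis for $\inprod{\cdot}{\cdot}$, and the $c_f$ form an orthogonal basis for $\inprod{\cdot}{\Lambda\,\cdot}$;
\item all the numbers $\inprod{b_x}{\Lambda c_f}$, $\inprod{b_x}{w}$ and $\inprod{c_f}{w}$ are positive.
\end{enumerate}
In case (ii), the operator $R=T_\tau(2\Lambda-I)$ is diagonal with entries $\pm1$, it fixes $w$, and $Rb_u=b_v$.

Let $L=\{(p(\lambda))_\lambda:p\in\rats[t]\}$. This is a rational vector space that spans $\re^\Theta$, so it is dense. It is invariant under $\Lambda$. Since $\Theta\setminus\{1\}$ is closed under algebraic conjugation, $L$ contains $w$ and the inner product is rational on $L$. We move all the vectors into $L$ while keeping (a) and (b).

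First replace $b_u$ by a nearby vector of $L$ with no zero coordinate. In case (ii), replace $b_v$ by $Rb_u\in L$. To keep these two vectors orthogonal, we adjust the inner product. Put $y_\pm=(b_u\pm Rb_u)/2$, and multiply the inner product on the $(-1)$-eigenspace of $R$ by
\[
\kappa=\inprod{y_+}{y_+}/\inprod{y_-}{y_-}.
\]
The number $\kappa$ is rational, and it tends to $1$ as $b_u$ tends to its original value. In the adjusted inner product, which we use from now on, $b_u$ and $b_v$ are orthogonal. This inner product is still rational on $L$, the operator $\Lambda$ is still self-adjoint, and $R$ is still an isometry.

Next replace the remaining $b_x$ and all the $c_f$ by nearby vectors of $L$. Apply the Gram--Schmidt process, without normalising, to each of the two families in its own inner product, starting with the vectors already chosen. This stays within $L$ and restores (a). The process is continuous in the vectors and in $\kappa$, so (b) still holds if the approximations are close enough.

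By (a), (b) and $\Lambda w=w$, the coordinates of $w$ in both bases are positive rationals. Rescale the basis vectors so that $\sum_xb_x=\sum_fc_f=w$. In case (ii), $b_u$ and $b_v$ are scaled by the same factor, as $R$ is an isometry fixing $w$. Now
\[
C(x,f)=\inprod{b_x}{\Lambda c_f}
\]
defines a positive rational matrix. Its row sums are $\inprod{b_x}{w}=\inprod{b_x}{b_x}$, and its column sums are $\inprod{w}{\Lambda c_f}=\inprod{c_f}{\Lambda c_f}$. Expanding $b_y$ in the basis $(c_f)$, we obtain
\[
K(x,y)=\frac1{\inprod{b_x}{b_x}}\sum_f\frac{\inprod{b_x}{\Lambda c_f}\inprod{b_y}{\Lambda c_f}}{\inprod{c_f}{\Lambda c_f}}=\frac{\inprod{b_x}{\Lambda b_y}}{\inprod{b_x}{b_x}}.
\]
So $K$ is the matrix of $\Lambda$ in the basis $(b_x)$. Since $b_u$ has no zero coordinate, the support of $u$ is $\Theta$. In case (ii), $Z_\tau$ is the matrix of $R$, so $Z_\tau\Ze_u=\Ze_v$.
\end{proof}

We can now prove the main theorem. Recall that $\psi(s)$ is the sum of $\varphi(q)$ over the prime powers $q\ne2$ in the factorisation of $s$. Let $\varepsilon(\tau)=1$ if $\tau$ is a prime power with $\tau\ge4$, and let $\varepsilon(\tau)=0$ otherwise.

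\begin{theorem}\label{thm:times}
Let $s\ge3$ and $\tau\ge2$ be integers.
\begin{enumerate}[(i)]
\item Some map with $n$ vertices has a vertex of period $s$ if and only if $n\ge1+\frac12\psi(s)$. Every such map has at least $1+\frac12\psi(s)$ faces.
\item Some map with $n$ vertices has a pair of vertices between which PST first occurs at time $\tau$ if and only if
\[
n\ge1+\tfrac12\psi(2\tau)+\varepsilon(\tau).
\]
\item Some map with $n$ vertices has PST at time $1$ if and only if $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove necessity. Let $u$ have period $s$, and let $S$ be as in Lemma \ref{lem:support}. Every prime power in the factorisation of $s$ occurs in the factorisation of some $m\in S$. Also $\varphi(m)\ge\psi(m)$, because a product of integers that are at least $2$ is at least their sum. Counting the nonzero eigenvalues in the support, we find
\[
\min\{|V|,|F|\}\ge\rk K\ge1+\sum_{m\in S,\ m\ge3}\tfrac12\varphi(m)\ge1+\tfrac12\psi(s).
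\]
This proves necessity in (i). By Lemma \ref{lem:support}(ii), it also proves necessity in (ii) when $\varepsilon(\tau)=0$.

Suppose that $uv$-PST first occurs at a time $\tau\ge1$ and that $S=\{1,2\tau\}$. By \eqref{eq:Tt}, the vector $\Ze_u+\Ze_v=(I+Z_\tau)\Ze_u$ lies in the $1$-eigenspace of $K$. It is therefore constant, and $n=2$. For $\tau=1$ we must have $S=\{1,2\}$, and $K_2$ has PST at time $1$, so (iii) follows. Now let $\varepsilon(\tau)=1$ and suppose that $n=1+\frac12\psi(2\tau)$, which is at least $3$. As $\lcm S=2\tau$, there is an $m\in S\cap\{\tau,2\tau\}$ with $|\Theta_m|=\frac12\psi(2\tau)=n-1$. This forces $S=\{1,m\}$ and $m=2\tau$, so $n=2$, a contradiction.

For sufficiency, it is enough to construct weight matrices, by Theorem \ref{thm:realise}. By Lemma \ref{lem:quotient}(i), we can increase $n$ by splitting a row, provided that there is a row other than $u$ in (i), or other than $u$ and $v$ in (ii).

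For (i), let $S$ consist of the prime powers $q\neq2$ in the factorisation of $s$, with one of them doubled if $s\equiv2\pmod4$. Then $\lcm S=s$. Lemmas \ref{lem:soules} and \ref{lem:rational}(i) give a weight matrix with $1+\frac12\psi(s)\ge2$ rows in which $u$ has period $s$.

For (ii), if $\tau$ is an odd prime power, then part (i) with $s=\tau$ and Lemma \ref{lem:quotient}(ii) give an example with $2+\frac12\psi(2\tau)\ge3$ rows. The remaining small cases $(\tau,n)=(2,2),(3,2),(2,3)$ are given by the first two rows of
\[
\bmat{1&1&0\\1&0&1},\qquad\bmat{1&3&0\\1&0&3},\qquad\bmat{1&0\\0&1\\1&1}.
\]
Here $\Ze_1-\Ze_2$ is an eigenvector of $K$ for $\frac12$, $\frac34$ and $\frac12$, respectively. The other eigenvalues are $1$ and, in the last case, $0$.

For all other $\tau$, we choose a set $S=\{m_-\}\cup S_+$ as follows. If $\tau=2^a\ge4$, let $m_-=2\tau$ and $S_+=\{4\}$. Otherwise, write $\tau=q_1\cdots q_r$ as a product of $r\geq 2$ coprime prime powers, where $q_1$ is the even one if $\tau$ is even and the smallest one if $\tau$ is odd. In this case let $m_-=2q_1$ and $S_+=\{q_2,\dots,q_r\}$. In both cases $\lcm S=2\tau$, and the set $\Theta$ of Lemma \ref{lem:rational} has size $1+\frac12\psi(2\tau)+\varepsilon(\tau)\ge3$. By \eqref{eq:Tt}, the value $T_\tau(2\lambda-1)$ is $-1$ on $\Theta_{m_-}$ and $1$ on the rest of $\Theta$.

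Let $\omega^2=\min\Theta_{m_-}$ with $\omega>0$, and let $\sigma=\cos(\pi/\max S_+)\ge\frac12$. We check that $\omega\sqrt\lambda<\sigma$ for all $\lambda\in\Theta\setminus\{1,\sigma^2,\omega^2\}$.
\begin{itemize}
\item If $m_-\in\{4,6\}$, then $|\Theta_{m_-}|=1$, so every such $\lambda$ is less than $\sigma^2$.
\item If $m_-\ge8$ is a power of $2$, then $\omega=\sin(\pi/m_-)<\frac12\le\sigma$.
\item If $m_-=2q_1$ with $q_1\ge5$ odd, then $\omega=\sin(\pi/q_1)<\cos(\pi/4)<\sigma$, since $\max S_+>q_1$.
\end{itemize}
So Lemma \ref{lem:real} gives a positive matrix $Y$ such that $YY^T$ has spectrum $\Theta$, and such that $T_\tau(2YY^T-I)$ fixes $\Ze_1+\Ze_2$ and negates $\Ze_1-\Ze_2$. Lemma \ref{lem:rational}(ii) now gives a weight matrix with $|\Theta|$ rows and PST at time $\tau$ from a row of period $2\tau$. By Lemma \ref{lem:support}(ii), this is the first time of PST.
\end{proof}

Table \ref{tab:times} lists the times for small $n$.

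\begin{table}[htbp]
\centering
\begin{tabular}{cl}
\hline
$n$&first times of PST\\
\hline
2&$1,2,3$\\
3&$2,3,6$\\
4&$2,3,4,5,6,10,12,15$\\
5&$2,3,4,5,6,7,9,10,12,14,15,18,20,21,30$\\
\hline
\end{tabular}
\caption{All times at which PST can first occur in a map with $n$ vertices.\label{tab:times}}
\end{table}

For $k\ge1$, let $G(k)=\max\{s:\psi(s)\le k\}$. This is the maximum order of a torsion element of $GL_k(\ints)$, and Levitt and Nicolas \cite{LevNic1998} proved that $\log G(k)\sim\sqrt{k\log k}$.

\begin{corollary}\label{cor:max}
Let $m\ge2$. If PST between two vertices first occurs at time $\tau$ in a map with $\min\{|V|,|F|\}=m$, then
\[
\tau\le\tfrac12G(2m-2)=\exp\bigl((1+o(1))\sqrt{2m\log m}\bigr).
\]
For every $m\geq 2$, equality holds in some map with $m$ vertices and at least $m$ faces.
\end{corollary}

\begin{proof}
The bound follows from Theorem \ref{thm:times}(i) with $s=2\tau$. Since $\psi(2s)=\psi(s)$ for odd $s$, the number $G(2m-2)$ is even. The maps built in Theorem \ref{thm:realise} have at least as many faces as vertices. By Theorem \ref{thm:times}(ii), it therefore suffices to show that $\varepsilon(\frac12G(2m-2))=0$.

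Suppose that $\varepsilon(\tau)=1$. Then $k=\psi(2\tau)=\varphi(2\tau)$ is even, $k\ge4$ and $\tau\le3k/2$. We find $\tau'>\tau$ with $\psi(2\tau')\le k$, which shows that $2\tau$ is not a value of $G$. For $k=4$ take $\tau'=6$, and for $k=6$ take $\tau'=15$. For $k\ge8$, take $\tau'=15\cdot2^a$, where $2^a\le k-6<2^{a+1}$. Then $\psi(2\tau')=6+2^a\le k$ and $\tau'>15(k-6)/2\ge3k/2$.
\end{proof}

For $m=2,\dots,8$, the bound equals $3,6,15,30,60,105,210$.

\section{Infinite families of simple graphs}\label{sec:simple}

The maps of Theorem \ref{thm:realise} have many loops. In this section, we give an explicit construction that produces simple graphs of bounded degree. Loops and parallel edges away from $u$ and $v$ can be removed by a branched cover, for which we use the standard voltage construction \cite{GroTuc1987}.

\begin{lemma}\label{lem:cover}
Let $X$ be a map with maximum degree at most $\delta$, and put $p=2\delta+1$. Let $u,v$ be distinct non-adjacent vertices that meet no loop and no parallel edges. Then there is an embedding of a simple graph with at most $p|V|$ vertices that has $uv$-PST at the same times as $X$. In it, $u$ and $v$ have degrees $p\,d(u)$ and $p\,d(v)$, and all other degrees are at most $\delta$.
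\end{lemma}

\begin{proof}
Choose $t:\cA\to\ints_p\setminus\{0\}$ with $t(\iota a)=-t(a)$, so that distinct arcs with the same tail and the same head receive distinct values. To do so, orient each class of parallel edges or loops consistently and number its members $1,2,\dots$. Let $s(a)=1$ for one arc leaving $u$ and one arc leaving $v$, and let $s(a)=0$ otherwise. On $\cA\times\ints_p$, define
\[
\tilde\rho(a,i)=(\rho a,i+s(a)),\qquad\tilde\iota(a,i)=(\iota a,i+t(a)).
\]
Each of $u$ and $v$ lifts to a single vertex, and every other vertex $w$ lifts to $p$ vertices $(w,i)$. The new graph is connected, since every walk to $u$ lifts. The arcs leaving $(w,i)$ have distinct heads, all different from $(w,i)$. Every edge has an end of this form, so the graph is simple.

Each cycle of $\tilde\rho$ or $\tilde\rho\tilde\iota$ winds a whole number of times around a cycle of $\rho$ or $\rho\iota$. Hence the vertex-face incidence matrix of $X$ is a quotient of that of the new map, and Lemma \ref{lem:quotient}(i) applies.
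\end{proof}

Our weight matrices come from two kinds of rooted trees. In both, all leaves are at height $0$.
\begin{enumerate}[(A)]
\item For odd $\tau\ge3$, take a path, the \textsl{spine}, with nodes at heights $0,\dots,\tau$.
\item Let $4\le\ell_0<\ell_1<\dots<\ell_r$, where $r\ge0$, the number $\ell_0$ is even and the others are odd. Take a spine with nodes at heights $0,\dots,\ell_r$. For each $i$, attach a path, \textsl{leg $i$}, that descends from the spine node at height $\ell_i$ to height $0$. Put $\tau=\lcm(\ell_0,\dots,\ell_r)$.
\end{enumerate}
Give each edge a weight equal to three times the number of leaves below it. This defines a weight matrix $C$, whose rows are the nodes of even height and whose columns are the nodes of odd height.

The rows at heights $0$ and $2$ on the spine are nonzero only in the columns at heights $1$ and $3$ on the spine. We replace these two rows as follows:
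\begin{equation}\label{eq:rotate}
\bmat{3&0\\3&3}\ \longmapsto\ \bmat{6&2\\0&1}.
\end{equation}
Call the second new row $u$. In case (B), make the same replacement on leg $0$, and call the second new row there $v$. Let $C^*$ be the resulting weight matrix. The purpose of \eqref{eq:rotate} is that $u$ carries less than half the weight of its column, so that it can be realised without loops or parallel edges.

\begin{lemma}\label{lem:trees}
In case (A), the row $u$ of $C^*$ has period $\tau$. In case (B), $uv$-PST first occurs in $C^*$ at time $\tau$.
\end{lemma}

\begin{proof}
The replacement \eqref{eq:rotate} preserves column sums. After dividing each row by the square root of its sum, it is a rotation:
\[
\frac1{\sqrt3}\bmat{\sqrt2&1\\-1&\sqrt2}\bmat{3/\sqrt3&0\\3/\sqrt6&3/\sqrt6}=\bmat{6/\sqrt8&2/\sqrt8\\0&1}.
\]
So $\widehat{C^*}=O\Chat$ for an orthogonal matrix $O$. Let $g$ be the function on the tree that is $1$ at height $2$, $-1$ at height $0$, and $0$ elsewhere. Let $g_u$ and $g_v$ be its restrictions to the spine and to leg $0$, extended by zero. Then $D^{-1/2}O^T\Ze_u=g_u/3$, and likewise for $v$. It therefore suffices to find the least $t>0$ with $Z_tg_u=g_u$ in case (A), and with $Z_tg_u=g_v$ in case (B), where $D$ and $Z_t$ belong to $C$.

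Let $W$ be the transition matrix of the random walk on the weighted tree. On the nodes of even height, $K=W^2$ and so $Z_t=T_{2t}(W)$. From any node other than a leaf or the root, the walk moves up with probability $\frac12$. We decompose $W$ in the way that is usual for Bethe trees; compare \cite{KSTY2018,BhaBha2026b}.

Let $\ell$ be the height of the root. The space $\cH$ of functions of the height $j$ is $W$-invariant. It has a basis of eigenvectors $\cos j\theta$ with eigenvalues $\cos\theta$, where $\sin\ell\theta=0$. Hence $T_{2t}(W)$ is the identity on $\cH$ whenever $\ell$ divides $t$. In case (A), this gives $Z_\tau g_u=g_u$. Moreover, the degree-weighted inner product of $g_u$ with the eigenvector for $\theta=\pi/\tau$ is $6\cos(2\pi/\tau)-3\ne0$. So $Z_tg_u=g_u$ forces $\cos(2\pi t/\tau)=1$, which completes case (A).

In case (B), define $\chi_i$ on the nodes strictly below the spine node at height $\ell_i$ to be $-1$ on leg $i$ and $1/(i+1)$ on the other branch, which has $i+1$ leaves. Set $\chi_i=0$ elsewhere. The spaces $\cH_i=\chi_i\cH$ are $W$-invariant, because the contributions of the two branches cancel at height $\ell_i$. They are orthogonal to each other and to $\cH$. The space $\cH_i$ has a basis of eigenvectors $\chi_i\cos j\theta$ with eigenvalues $\cos\theta$, where $\cos\ell_i\theta=0$. So $T_{2\tau}(W)$ acts on $\cH_i$ as $(-1)^{\tau/\ell_i}$, which is $-1$ for $i=0$ and $1$ for $i\ge1$. We have
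\[
g_u=\frac{g}{r+2}+\sum_{i=0}^r\frac{\chi_ig}{i+2}\qquad\text{and}\qquad g_v=g_u-\chi_0g,
\]
and hence $Z_\tau g_u=g_v$. Conversely, if $Z_tg_u=g_v$, then $T_{2t}(W)\chi_ig=\pm\chi_ig$ for each $i$. The inner product of $\chi_ig$ with the eigenvector for $\theta=\pi/(2\ell_i)$ is a positive multiple of $2\cos(\pi/\ell_i)-1\ne0$. So $\cos(\pi t/\ell_i)=\pm1$ for each $i$, and $\tau$ divides $t$.
\end{proof}

\begin{lemma}\label{lem:simple}
In each of the cases (A) and (B), PST first occurs at time $\tau$ between two vertices in an embedding of a simple graph with maximum degree at most $68$. In case (B), the graph has $O((r+2)\ell_r)$ vertices.
\end{lemma}

\begin{proof}
Delete the row $u$ from $C^*$, and also the row $v$ in case (B). Split each remaining row into equal integer rows with coprime entries, and call the result $C^\circ$. The nonzero entries of a row of $C^\circ$ are $(1)$, $(1,1)$, $(3,1)$ or $(1,1,2)$. So $X(C^\circ)$ has maximum degree at most $8$.

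Let $f$ be the column at height $3$ on the spine. In $C^\circ$, its entries are $0$ or $1$, and at least two of them are $1$. So $f$ has at least two connectors, and no two of them share a vertex. Subdivide two of them. By Lemma \ref{lem:double}, each new vertex has one corner in $f^+$ and one in $f^-$. The new vertices have four distinct neighbours.

In case (A), call the new vertices $u$ and $v$. Group the other vertices, and the faces, by the row or column of $C^*$ from which they came. This gives as a quotient the matrix $4C^*$ with its row $u$ split into two equal rows. By Lemmas \ref{lem:trees} and \ref{lem:quotient}, $uv$-PST first occurs at time $\tau$.

In case (B), merge at the corner of $f^+$ at one new vertex and the corner of $f^-$ at the other. Call the resulting vertex of degree four $u$. Construct $v$ in the same way on leg $0$. Now $4C^*$ is a quotient, and again $uv$-PST first occurs at time $\tau$.

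In both cases, Lemma \ref{lem:cover} applies with $\delta=8$. In case (B), the entries of $C^*$ sum to $3(r+2)\ell_r$, which bounds the number of rows of $C^\circ$.
\end{proof}

\begin{theorem}\label{thm:simple}
Consider the vertex-face walks on embeddings of simple graphs.
\begin{enumerate}[(i)]
\item PST first occurs at time $\tau$ in one of them if and only if $\tau\ne2$. For $\tau=1$, the only example is $K_2$.
\item Among simple graphs with at most $n$ vertices, the largest first time of PST is $\exp(\Theta(\sqrt{n\log n}))$. This remains true for graphs of maximum degree at most $68$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:simple} gives every odd $\tau\ge3$ and, with $r=0$, every even $\tau\ge4$. The case $\tau=1$ is Theorem \ref{thm:times}(iii).

Suppose that an embedding of a simple graph has $uv$-PST at time $2$. By Lemma \ref{lem:support}, the support of $u$ lies in $\{0,\frac12,1\}$. So $\Ze_u-\Ze_v=(I-Z_2)\Ze_u$ is an eigenvector of $K$ for $\frac12$, and
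\[
\frac12+K(u,v)=K(u,u)=\sum_f\frac{C(u,f)}{d(u)}\cdot\frac{C(u,f)}{d(f)}.
\]
There are no loops, so $C(u,f)\le d(f)/2$ for every face $f$. Hence $K(u,v)=0$, and $u$ is every second vertex on each face that contains it. Each arc from $u$ to a neighbour $w$ is then followed in its face by an arc from $w$ to $u$. In a simple graph this is the reverse arc, so $w$ has degree one. The graph is therefore a star and has one face, contradicting $K(u,v)=0$.

The upper bound in (ii) follows from Corollary \ref{cor:max}. For the lower bound, take $\ell_0=4$ and let $\ell_1,\dots,\ell_r$ be the primes in $[5,y]$. By the prime number theorem, $\log\tau\sim y$, and the graph of Lemma \ref{lem:simple} has $O(y^2/\log y)$ vertices. Now take $y=c\sqrt{n\log n}$ for a sufficiently small constant $c>0$.
\end{proof}

\section{Orientably-regular maps}\label{sec:regular}

In this section, we show that the scarcity of PST observed in the computations of \cite[Section 8]{GuoSch2024} extends to all orientably-regular maps.

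A map is \textsl{orientably-regular} if its group $\cG$ of orientation-preserving automorphisms is transitive on arcs. Fix a corner of a face $f$ at a vertex $u$. The stabilisers of $u$ and $f$ in $\cG$ are generated by one-step rotations $x$ and $y$, which we choose so that $(xy)^2=1$. The matrix $K$ is symmetric and commutes with $\cG$.

We use three facts about $\Theta_m$ for odd $m\ge3$. Here $\mu$ is the M\"obius function and $\Phi_m$ is the $m$th cyclotomic polynomial.
\begin{enumerate}[(a)]
\item The mean of $\Theta_m$ is $\frac12+\frac{\mu(m)}{2\varphi(m)}\ge\frac14$, since the primitive $m$th roots of unity sum to $\mu(m)$.
\item The polynomial $T_2$ permutes $\{2\lambda-1:\lambda\in\Theta_m\}$, since squaring permutes these roots of unity.
\item We have $\prod_{\lambda\in\Theta_m}4\lambda=\Phi_m(-1)=1$.
\end{enumerate}
In the spectrum of a rational matrix, all elements of $\Theta_m$ have the same multiplicity.

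\begin{lemma}\label{lem:odd}
In an orientably-regular map, let $Z$ be a permutation of $V$ with $Z^2=I$ that commutes with $\cG$ and with $K$. Suppose that every face at $u$ contains $Zu$. Suppose also that every eigenvalue of $K$ on the $Z$-invariant vectors lies in a set $\Theta_m$ with $m$ odd. Then $Z$ has only one orbit.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of orbits of $Z$, let $\nu=|\Omega|$, and write $\bar w$ for the orbit of $w$. The orbits have equal size, so $K$ induces a symmetric, irreducible, stochastic rational matrix $\bar K$ on $\Omega$. Choose a corner at $u$ uniformly at random, and then a uniformly random corner of the same face. Then $\bar K(\bar u,\bar w)$ is the probability that the second corner is at a vertex of $\bar w$.

The facial walk of $f$ passes through $\bar u,y\bar u,y^2\bar u,\dots$ in turn. If this sequence has $b$ distinct terms, then every diagonal entry of $\bar K$ is $1/b$. By (a), and since $1$ is an eigenvalue, the mean eigenvalue of $\bar K$ exceeds $\frac14$. So $b\le3$. If $b=1$, then $\bar K=I$ and $\nu=1$. If $b=2$, then the two edges of each corner at $u$ lead to the same orbit, so all edges at $u$ lead to one orbit $\bar w$. Then $\bar K(\bar u,\bar w)=\frac12$, so $\nu=2$ and $\bar K$ has the eigenvalue $0\in\Theta_2$, a contradiction.

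It remains to exclude $b=3$. The orbits that contain neighbours of $u$ are permuted by $x$ in a single cycle, of length $k$ say. Hence
\[
\bar K=\frac13I+\frac2{3k}A,
\]
where $A$ is the adjacency matrix of a connected simple $k$-regular graph $\Gamma$ on $\Omega$, on which $\cG$ acts. By (b), the matrices $2\bar K-I$ and $T_2(2\bar K-I)$ have equal traces. This says that
\[
-\frac13=2\left(\frac19+\frac{16}{9k}\right)-1,
\]
so $k=8$ and $A=12\bar K-4I$.

We claim that $\nu$ is odd. The eigenvalues of $A$ are $8$ and the numbers $3(4\lambda)-4$, where $\lambda$ runs over the eigenvalues of $\bar K$ other than $1$. Each $4\lambda$ is an algebraic integer, so by (c) the product of the latter numbers is an odd integer. Hence the $(\nu-1)$th elementary symmetric function of the eigenvalues of $A$ is odd, and some principal minor of $A$ of order $\nu-1$ is odd. Modulo $2$ the matrix $A$ is alternating, so its principal minors of odd order are even. The claim follows.

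Next we show that an element of $\cG$ that fixes an arc of $\Gamma$ acts trivially on $\Gamma$. Label the neighbours of $\bar u$ by $\ints_8$, so that $x$ adds $1$. If $Z=I$, the stabiliser of $\bar u$ is $\langle x\rangle$. Otherwise, since $f$ contains $Zu$, the element $y^3$ exchanges $u$ and $Zu$, and the stabiliser of $\bar u$ is $\langle x\rangle\cup\langle x\rangle y^3$. In that case $y^3$ normalises $\langle x\rangle$, so it acts on $\ints_8$ as an affine map. It fixes $y\bar u$ and $y^{-1}\bar u$, which have consecutive labels, so it acts as the identity. In both cases, the stabiliser of $\bar u$ acts on the neighbours of $\bar u$ by translations. An element that fixes an arc thus fixes all neighbours of both its ends, and by connectivity it fixes all of $\Gamma$.

Consequently, each element of $\cG$ permutes the $8\nu$ arcs of $\Gamma$ in cycles of equal length. The element $x$ has $\nu$ cycles of length $8$, so it is an odd permutation. The element $y$ has cycles of length $3$, so it is even. The element $xy$ is the identity or a product of $4\nu$ transpositions, so it is also even. This is a contradiction.
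\end{proof}

\begin{theorem}\label{thm:regular}
Let $X$ be an orientably-regular map.
\begin{enumerate}[(i)]
\item $X$ admits PST if and only if it has exactly two vertices, and then PST occurs at time $1$.
\item $X$ is periodic at a vertex at an odd time if and only if it has exactly one vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
A map with one vertex is periodic at time $1$. If $X$ is periodic at a vertex at an odd time $\tau$, then $Z_\tau=I$ by transitivity. Lemma \ref{lem:odd} with $Z=I$ then gives (ii).

If $X$ has two vertices, then every edge joins them. So every entry of $K$ is $\frac12$, and $Z_1$ exchanges the two vertices.

Conversely, suppose that there is $uv$-PST at time $\tau$ and that $n=|V|\ge3$. By transitivity, as in \cite[Theorem 5.5]{GuoSch2024}, the symmetric matrix $Z=Z_\tau$ is the permutation matrix of a fixed-point-free involution. It commutes with $\cG$ and with $K$. Each face contains at least three distinct vertices, since otherwise all edges at a vertex would lead to the same vertex and $n\le2$. Hence $K(u,u)\le\frac13$. So $B=2K-I$ has negative diagonal entries and nonnegative off-diagonal entries. Let $B_+$ and $B_-$ be its restrictions to the $1$- and $(-1)$-eigenspaces of $Z$. They have rational characteristic polynomials, and $T_\tau(B_\pm)=\pm I$.

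Suppose that $\tau$ is even. By \eqref{eq:Tt}, the eigenvalues of $B_-$ come from sets $\Theta_m$ with $m$ divisible by $4$. These sets are symmetric about $\frac12$, so $\tr B_-=0$. But $\tr B_-=\frac n2(B(u,u)-B(u,v))<0$, a contradiction.

So $\tau$ is odd, and $T_\tau(B_+)$ and $T_\tau(-B_-)$ are both the identity. By (b), we have $\tr T_2(B_\pm)=\pm\tr B_\pm$. Therefore $\tr(ZT_2(B))=\tr B$, that is,
\[
2(B^2)(u,v)=B(u,u)<0.
\]
If $B(u,v)$ were zero, then $(B^2)(u,v)$ would be a sum of nonnegative terms. So $K(u,v)>0$, and $u$ and $v$ lie on a common face. The rotation $x$ fixes $v=Zu$ and is transitive on the faces at $u$, so every face at $u$ contains $v$. Lemma \ref{lem:odd} now gives $n=2$, a contradiction.
\end{proof}

\section{Further directions and open problems}\label{sec:open}

Theorem \ref{thm:times} is exact for the class of all maps. For simple graphs, Theorem \ref{thm:simple} determines the logarithm of the largest time only up to a constant factor.

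\begin{openprob}
Let $\tau(n)$ be the largest first time of PST in an embedding of a simple graph with at most $n$ vertices. Does $\log\tau(n)/\sqrt{n\log n}$ converge, and if so, is the limit less than $\sqrt2$?
\end{openprob}

Our constructions make no attempt to keep the genus small, and the covers in Lemma \ref{lem:cover} typically increase it.

\begin{openprob}
Is there a simple graph other than $K_2$ with an embedding in the sphere that admits PST?
\end{openprob}

Finally, the only periods found among orientably-regular maps in \cite{GuoSch2024} were $1$, $2$, $6$ and $12$. Theorem \ref{thm:regular} accounts for the absence of odd periods greater than $1$, but it says nothing about even periods.

\begin{openprob}
Which even numbers occur as the period of a vertex in an orientably-regular map?
\end{openprob}

\end{document}
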